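\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dq}{\delta_{\cQ}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\inj}{inj}

\title[Identifiability for sparse hypergraphs]
{Identifiability for sparse hypergraphs\\ and the quotient metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borgs, Chayes, Cohn, and Lov\'asz gave an explicit metric for sampling
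convergence of sparse graphs and determined when two graphexes generate the
same random process. We give a metric and a complete invariant for
$k$-uniform hypergraphs, for every $k$ and without assumptions on density or
degrees. The metric compares the quotients that can be obtained from a
hypergraph by marking vertices, pairs, and larger tuples, each at its natural
scale. We prove that it is equivalent to convergence of samples. Thus left and
right convergence coincide for sparse hypergraphs, which appears to be new
even for graphs, and the limiting quotients identify an ergodic exchangeable
hypergraph process. The proof combines a regularity lemma for sparse
hypergraphs, a counting lemma in total variation, and a transfer theorem: any
latent structure on one hypergraph can be reproduced on every hypergraph with
the same samples.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

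For a sequence of dense graphs, three conditions are equivalent: its random
samples converge in distribution, it is Cauchy in the cut metric, and its sets
of quotients converge \cite{BCLSV08,BCLSV12}. The first is called left
convergence, and the third is a form of right convergence. For sparse graphs,
sampling leads to the theory of graphexes \cite{CF,VR,BCCH,BCCV}. Borgs,
Chayes, Cohn, and Lov\'asz \cite{BCCL} supplied a metric for this theory, the
weak kernel metric, and determined when two graphexes have the same samples.
We take up these two questions for hypergraphs.

The samples are easy to define. If a $k$-uniform hypergraph has $m$ edges, one
keeps each vertex with probability of order $m^{-1/k}$ and deletes isolated
vertices. The problem is to say, in terms of the hypergraph itself, what these
samples see. The answer in \cite{BCCL} uses couplings of vertex sets, and for
$k\ge3$ the vertices do not carry enough information. A familiar dense example
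is the hypergraph of triangles in a random graph, whose structure lies in its
pairs. Sparsity brings a second difficulty. Take $n^2$ disjoint pairs and $n$
further vertices, and let each pair form an edge with each of these vertices.
Samples taken at rate $1/n$ see the pairs, although neither vertex of a pair
is ever seen without the other. In general, vertices can enter a sample in
groups attached to other groups, and these attachments can be nested.

We show that the samples determine, and are determined by, the solutions of a
family of deterministic optimization problems. At vertex weight $\rho$, one
may mark $O(\rho^{-j})$ tuples of length $j$, subject to the corresponding
degree bounds, and count the patterns that the marks form on $k$ or fewer
vertices. The set of attainable counts is the \emph{profile} of the
hypergraph. Our main theorem states that convergence of samples is equivalent
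to convergence of profiles. It follows that the profile is a complete
invariant of an ergodic exchangeable hypergraph process, and that the profile
of a large hypergraph can be estimated from a sample of bounded expected size.

The two implications require different arguments. To recover the samples, we
select an extremal point of the profile and show that every marking that
realizes it is regular. To recover the profile, we prove that any relations
added to one hypergraph can be imitated on another with the same samples.
Neither argument uses a representation of the limit objects.

For dense hypergraphs, limits were constructed by Elek and Szegedy \cite{ES}
and by Zhao \cite{Zhao}. The dense case of our transfer theorem is in essence
the theorem on nondeterministic testing proved by Lov\'asz and Vesztergombi
\cite{LV} for graphs and by Karpinski and Mark\'o \cite{KM} for hypergraphs.
Our contribution is the sparse theory. Comparing sets of attainable statistics
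is the idea behind quotient convergence \cite{BCLSV12}, local-global
convergence \cite{BR,HLS}, and action convergence of hypergraphs \cite{Zucal},
and extremal quotients are used in \cite{BCLSV12} to recover a graphon. We
also borrow Kallenberg's device of cutting a sparse object into cells to
obtain a dense array \cite{Kal}, and the method of regularizing by random
vertices, which goes back to Aldous \cite{Aldous} and was developed for
hypergraphs by Tao \cite{Tao} and Ishigami \cite{Ishigami}.

\section{Definitions and statements of main results}

Fix $k\ge2$ and a countably infinite set $V$ of vertices, and write
$[j]=\{1,\dots,j\}$. Every object on $V$ comes with a \emph{vertex weight}
$\rho\in(0,1]$. A \emph{tuple} indexed by a finite set $S$ is an injection
$S\to V$, and it has \emph{mass} $\rho^{|S|}$. We write $\mu$ for mass. In
particular, the empty tuple has mass $1$.

\begin{definition}
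A \emph{relation} of arity $j\in[k]$ is a finite set $R$ of tuples indexed by
$[j]$. If $u$ is a tuple indexed by $S\subsetneq[j]$, its \emph{degree} is
\[
d_R(u)=\rho^{\,j-|S|}\,\bigl|\{x\in R: x|_S=u\}\bigr|.
\]
The relation is \emph{$D$-bounded} if all its degrees are at most $D$. Taking
$S=\emptyset$ shows that this includes the condition $\mu(R)\le D$.

A \emph{structure} is a finite list of relations, and its \emph{signature} is
the list of their arities. Adding relations gives an \emph{expansion}, and
forgetting relations gives a \emph{reduct}. We identify a $k$-uniform
hypergraph with the relation that consists of all enumerations of its edges.
\end{definition}

\begin{definition}
For a structure $A$ and $T>0$, choose a random set containing each vertex
independently with probability $\min\{1,T\rho\}$. The \emph{sample} $A[T]$ is
the isomorphism class of the structure induced on this set, after the vertices
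lying in no tuple have been discarded. A sequence of structures $A_n$ with a
common signature and weights $\rho_n\to0$ is \emph{tight} if for every $T$ the
number of tuples in $A_n[T]$ is tight. It is \emph{sampling convergent} if
$A_n[T]$ converges in distribution for every $T$.
\end{definition}

A sequence of hypergraphs with $\rho_n^k|E(H_n)|$ bounded is tight, by
Markov's inequality. For $k=2$ and $\rho_n=(2|E(H_n)|)^{-1/2}$, we recover the
sampling convergence of \cite{BCCV}. We write $\dtv$ for the total variation
distance between the laws of two random objects. The distance between two
samples is nondecreasing in $T$, because earlier samples can be drawn from
later ones.

\begin{definition}
The \emph{type} of a tuple $x$ indexed by $S$ is the structure on $S$ obtained
by pulling back $A$ along $x$. A finite structure is \emph{covered} if each of
its points lies in one of its tuples. The \emph{quotient} of $A$ is the vector
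$q(A)=(q_\tau)$, indexed by the covered structures $\tau$ on $[1],\dots,[k]$,
where $q_\tau$ is the mass of the tuples of type $\tau$.
\end{definition}

\begin{definition}
A \emph{marking} of a hypergraph $H$ is a structure $(R_0,R_1,\dots,R_m)$ in
which $R_0\subseteq H$ and $R_1,\dots,R_m$ are arbitrary relations of arity
less than $k$. For $\ell\ge1$, let $\cQ_\ell(H,\rho)$ be the set of all vectors
\[
\bigl(q(R_0,\dots,R_m),\,D_0,\dots,D_m\bigr),
\]
where the marking has exactly $\ell$ relations of each arity $1,\dots,k-1$ and
each $R_i$ is $D_i$-bounded. This is a subset of a Euclidean space that depends
only on $k$ and $\ell$. The family $(\cQ_\ell)_{\ell\ge1}$ is the \emph{profile}
of $(H,\rho)$. The \emph{quotient metric} is
\[
\dq\bigl((H,\rho),(H',\rho')\bigr)=\sum_{\ell\ge1}2^{-\ell}\sup_z e^{-|z|}
\bigl|\dist(z,\cQ_\ell(H,\rho))-\dist(z,\cQ_\ell(H',\rho'))\bigr|.
\]
\end{definition}

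The same formula defines a metric on all families of closed sets containing
the origin. Convergence in it means pointwise convergence of the distance
functions, and by the Arzel\`a--Ascoli theorem this space of families is
compact.

For $k=2$, a marking consists of several sets of $O(1/\rho)$ vertices and a set
of oriented edges. These vertex sets divide the marked vertices into classes.
The quotient records the sizes of the classes, the numbers of edges between
classes, the numbers of edges from each class to unmarked vertices, and the
number of edges with no marked end. The three kinds of edges correspond to the
graphon, star, and dust parts of a graphex. The degree bounds cannot be
omitted: a star with $\rho^{-2}$ edges has asymptotically the same samples as
the empty graph.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(H_n,\rho_n)$ and $(H_n',\rho_n')$ be sequences of $k$-uniform hypergraphs
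whose weights tend to $0$, and suppose that the first is tight. Then the
following are equivalent.
\begin{enumerate}
\item $\dtv(H_n[T],H'_n[T])\to0$ for every $T$.
\item $\dq((H_n,\rho_n),(H_n',\rho_n'))\to0$.
\end{enumerate}
In particular, a tight sequence is sampling convergent if and only if it is
Cauchy in $\dq$.
\end{theorem}

Next we consider the random processes that arise in the limit.

\begin{definition}
A \emph{hypergraph process} is a family $\xi=(\xi_t)_{t>0}$ of random finite
unlabeled $k$-uniform hypergraphs without isolated vertices, with the following
property. Let $T+T'\le t$, and independently color each vertex of $\xi_t$ red
with probability $T/t$ and blue with probability $T'/t$. Then the hypergraphs
induced on the red and on the blue vertices, with isolated vertices discarded,
are independent and are distributed as $\xi_T$ and $\xi_{T'}$.
\end{definition}

This is the property enjoyed by the restrictions to $[0,t]$ of a locally
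finite, jointly exchangeable hypergraph on $\mathbb R_+$ whose restrictions to
disjoint intervals are independent, as they are in the ergodic case. Graphex
processes are examples with $k=2$.

\begin{theorem}\label{thm:identify}
For every hypergraph process $\xi$ there is a deterministic family $\cQ(\xi)$ of
closed sets such that the profile of $(\xi_t,1/t)$ converges to $\cQ(\xi)$ in
probability as $t\to\infty$. Furthermore, the following hold.
\begin{enumerate}
\item Two processes $\xi$ and $\xi'$ have the same law at every time if and only
if $\cQ(\xi)=\cQ(\xi')$.
\item A sequence of processes $\xi^n$ converges to $\xi$ in distribution at every
time if and only if $\dq(\cQ(\xi^n),\cQ(\xi))\to0$.
\end{enumerate}
\end{theorem}

By \cite{BCCL}, graphexes converge in the weak kernel metric if and only if
their processes converge in distribution at every time. We therefore obtain a
theory of right convergence for graphexes.

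\begin{corollary}
A sequence of graphexes converges to a graphex in the weak kernel metric if and
only if the profiles of their processes converge to the profile of its process.
\end{corollary}

The implication from samples to profiles rests on the next theorem. It says
that the samples identify not just the quotients, but all the latent structures
that a hypergraph can support.

\begin{theorem}\label{thm:transfer}
Let $A_n$ and $A_n'$ be sampling convergent sequences of structures with the
same limiting laws. If $C_n$ is a sampling convergent sequence of expansions of
$A_n$, then there are expansions $C_n'$ of $A_n'$ whose samples have the same
limiting laws as those of $C_n$.
\end{theorem}

Finally, we prove a sampling lemma. It shows that each of the optimization
problems $\dist(z,\cQ_\ell(H,\rho))$ can be solved approximately on a sample
whose expected size does not depend on $H$.

\begin{theorem}\label{thm:sampling}
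For all $C,\eps>0$ there is a $T_0$ such that, whenever $T_0\le T\le1/\rho$ and
$\rho^k|E(H)|\le C$,
\[
\PP\bigl[\dq\bigl((H[T],1/T),(H,\rho)\bigr)>\eps\bigr]<\eps .
\]
\end{theorem}

We end this section with the limitations of these results. The quotient metric
is of Hausdorff type, and is not the norm of a difference. Its completion also
contains limits of sequences that are not tight. For graphs, \cite{BCCL}
constructs a canonical feature space, whereas we obtain a complete invariant
and a procedure for recovering the process from it
(Remark~\ref{rem:reconstruct}). Our proofs give no rates. Finally, we do not
know whether subhypergraph counts determine the samples when all degrees are
bounded, as they do for graphs.

\section{Preliminaries}\label{sec:prelim}

It will be convenient to fix a nonprincipal ultrafilter on $\NN$. Until we say
otherwise in Section~\ref{sec:proofs}, limits in $n$ are taken along this
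ultrafilter, and a letter such as $A$ denotes a sequence $(A_n)$ of structures
with a common signature and weights tending to $0$. We write $\cL_T(A)$ for the
pointwise limit of the laws of $A_n[T]$. In this setting, $A$ is \emph{tight}
if each $\cL_T(A)$ is a probability distribution; the convergence then holds in
total variation. We call $A$ \emph{bounded} if its relations are $D$-bounded for
some $D$ independent of $n$. We write $A\equiv A'$ if both sequences are tight
and $\cL_T(A)=\cL_T(A')$ for all $T$.

A \emph{random set of time $s$} contains each vertex independently with
probability $s\rho$. Let $\omega_1,\dots,\omega_M$ be independent random sets of
times $s_1,\dots,s_M$, and give a vertex the label $i$ if it lies in
$\omega_i$. Given the union of the sets, its vertices are labeled
independently, and each has two labels with probability $O(\rho)$. For tight
$A$, the labeled sample on the union therefore has a limiting law, obtained
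from $\cL_{s_1+\dots+s_M}(A)$ by labeling the vertices independently with
probabilities proportional to the $s_i$. In particular, independent sets may be
replaced by disjoint ones in the limit.

We use two constructions. The \emph{image} of $A_n$ under sets
$\omega_1,\dots,\omega_M$ is the structure on $[M]$ in which a tuple
$(i_1,\dots,i_a)$ of distinct labels belongs to $R$ if $R$ meets
$\omega_{i_1}\times\dots\times\omega_{i_a}$. The \emph{links} of $A_n$ in sets
$y_1,\dots,y_N$ are the relations
\[
\{x|_S: x\in R\text{ and }x_i\in y_{\kappa(i)}\text{ for all }i\notin S\}.
\]
Here $R$ ranges over the relations of $A_n$, $S$ over the nonempty proper sets
of coordinates of $R$, and $\kappa$ over the injections from the remaining
coordinates to $[N]$. A link of $R$ has smaller arity than $R$.

\begin{lemma}\label{lem:diagonal}
Let $C$ be tight. Suppose that for each $m\in\NN$ there is a sequence $C^m$
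with $\lim\dtv(C^m_n[m],\cL_m(C))\le1/m$. Then there are $m(n)\to\infty$ such
that $(C_n^{m(n)})\equiv C$.
\end{lemma}

\begin{proof}
Let $m(n)$ be the largest $m\le\min\{n,1/\rho_n\}$ for which the distance is at
most $2/m$, where $\rho_n$ is the weight of the structures $C^m_n$. Then
$m(n)\to\infty$, and the monotonicity of the distance in $T$ gives the result.
\end{proof}

In all our applications of this lemma, the weight of $C_n^m$ is independent of
$m$, as its proof assumes.

\begin{lemma}\label{lem:concentration}
Let $C_n$ be random structures whose samples, averaged over $C_n$, are tight.
Suppose that the samples on two disjoint random sets of time $T$ converge
jointly to $\cL\otimes\cL$. Then the conditional law of $C_n[T]$ given $C_n$
converges to $\cL$ in total variation, in probability. The hypothesis holds for
a deterministic tight sequence $C$, with $\cL=\cL_T(C)$.
\end{lemma}

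\begin{proof}
We may replace the disjoint sets by independent ones. This proves the last
assertion. It also shows that the first two moments of $\PP[C_n[T]=F\mid C_n]$
tend to $\cL(F)$ and $\cL(F)^2$, for every finite structure $F$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $A$ be bounded. For each covered structure $F$ on $v$ points, the
normalized number $\rho_n^v\inj(F,A_n)$ of injective homomorphisms is bounded.
The size of $A_n[T]$ has bounded moments of all orders. The limits of
$\rho_n^v\inj(F,A_n)$ and of the coordinates of $q(A_n)$ are the expectations of
the corresponding counts under $\cL_1(A)$.
\end{lemma}

\begin{proof}
Embed the tuples of $F$ one at a time. A tuple that brings $a\ge1$ new points
can be embedded in at most $D\rho_n^{-a}$ ways. This proves the first
assertion. A moment of the number of tuples in $A_n[T]$ is a finite sum of terms
$(T\rho_n)^v\inj(F,A_n)$, one for each pattern of overlaps, so it is bounded.
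The last assertion follows by uniform integrability.
\end{proof}

The next two lemmas allow us to pass from tight sequences to bounded ones.

\begin{lemma}\label{lem:truncation}
There is a constant $c=c(k)$ with the following property. Let $D\ge2$ and
$(T+1)\rho\le1$, and let $R^-$ be maximal under inclusion among the $D$-bounded
subsets of a relation $R$. Then a random set of time $T$ contains a tuple of
$R\setminus R^-$ with probability at most
\[
c\,\PP\bigl[R^-[T+1]\text{ has at least }D/4\text{ tuples}\bigr].
\]
Consequently, for every tight $A$ and all $T,\eps>0$, one can delete tuples to
obtain a bounded sequence whose sample at time $T$ differs from that of $A$
with limiting probability at most $\eps$.
\end{lemma}

\begin{proof}
Call a tuple $u$ saturated if $d=d_{R^-}(u)>D-1$. By maximality, each tuple of
$R\setminus R^-$ extends a saturated tuple, possibly the empty one. Suppose that
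the random set contains a saturated $u$, and fix one. Let $N$ count the
extensions of $u$ in $R^-$ whose other entries lie in an independent random set
of time $1$. Then $\EE N=d\ge D/2$.

Pairs of extensions with disjoint new entries contribute at most $d^2$ to
$\EE N^2$. The other pairs contribute $O_k(Dd)$, as one sees by choosing the
first extension and applying the degree bound to the second. Thus
$\EE N^2=O_k(d^2)$. By the Paley--Zygmund inequality, $N\ge D/4$ with
probability at least $1/c$. The union of the two random sets can be embedded in
a random set of time $T+1$, which gives the bound. For the last assertion,
apply it to each relation with $D$ large.
\end{proof}

\begin{lemma}\label{lem:trimming}
Suppose that $A\equiv A'$ and that the $i$th relation of $A_n$ is
$(D_i+o(1))$-bounded. Then one can delete tuples from $A'$ to obtain
$A''\equiv A$ whose $i$th relation is $(D_i+o(1))$-bounded.
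\end{lemma}

\begin{proof}
Fix $m$. By Lemma~\ref{lem:truncation}, there is a bounded $A^-\subseteq A'$
whose sample at time $m$ differs from that of $A'$ with limiting probability at
most $1/m$. Let $R$ and $R^-$ be the $i$th relations of $A$ and $A^-$, and fix a
proper set $S$ of their coordinates. Let $F_p$ consist of $p$ tuples that agree
on $S$ and are otherwise disjoint.

For any bounded relation, the integral $\int d^p\,d\mu$ of the $p$th power of the
degree, over tuples indexed by $S$, is the normalized count of $F_p$ up to
$o(1)$. Indeed, the overlapping configurations have fewer vertices and
contribute $O(\rho_n)$. Since $A^-\subseteq A'\equiv A$, Lemma~\ref{lem:moments}
gives
\[
\lim\int d_{R^-}^p\,d\mu\le\lim\int d_R^p\,d\mu\le D_i^p
\qquad\text{for all }p\ge1.
\]
Letting $p\to\infty$, we see that the tuples of degree greater than $D_i+1/m$
have mass $o(1)$. Deleting all their extensions from $R^-$ does not change the
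limiting samples. Do this for all $i$ and $S$, and apply
Lemma~\ref{lem:diagonal}.
\end{proof}

\section{Regularity lemma}\label{sec:reg}

Fix a \emph{level} $j\in[k]$. In this section and the next we disregard
relations of arity greater than $j$. Relations of arity $j$ are called
\emph{upper}, and those of smaller arity \emph{lower}.

Let $A$ be bounded, and write $q_\tau$ for the limit of $q_\tau(A_n)$. A
structure $\tau$ on $[j]$ is \emph{active} if it has an upper tuple. Deleting
its upper tuples gives a structure $\partial\tau$. Let $I(\tau)$ be the set of
points that lie in some lower tuple, and let $\tau^\circ$ be the restriction of
$\partial\tau$ to $I(\tau)$.

If $\sigma$ is a covered structure in the lower signature on a set
$I\subseteq[j]$, let $\nu(\sigma)$ be the limiting mass of the tuples indexed by
$I$ whose lower type is $\sigma$. This is a sum of coordinates of $q$, except
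that $\nu(\emptyset)=1$. The \emph{rate} of an active type is
\[
r_\tau=q_\tau/\nu(\tau^\circ),
\]
with $0/0=0$. If $I(\tau)=[j]$, the rate is a density. Otherwise, it is the
average normalized number of ways to complete a tuple of lower type
$\tau^\circ$ to one of type $\tau$. In either case it is at most
$1+j!\sum_R D_R$, where $D_R$ is a bound for the upper relation $R$.

A \emph{lower expansion} $A^+$ of $A$ is obtained by adding finitely many
bounded lower relations. We predict its active types on the assumption that
the added relations cover no further points and do not affect the rates. For a
vector $w$ indexed by the active types of $A$, and an active type $\tau^+$ of
$A^+$ with reduct $\tau$, set
\[
(Pw)_{\tau^+}=
\begin{cases}
w_\tau\,\nu((\tau^+)^\circ)/\nu(\tau^\circ)&\text{if }I(\tau^+)=I(\tau),\\
0&\text{otherwise.}
\end{cases}
\]
The map $P$ is a contraction in $\ell^1$, and the maps for successive
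expansions compose to the map for the combined expansion. Writing $a(A)$ for the
vector of the $q_\tau$ with $\tau$ active, we define the \emph{discrepancy}
\[
\disc_j(A,A^+)=\|a(A^+)-Pa(A)\|_1 .
\]

\begin{definition}
The sequence $A$ is \emph{$\eps$-regular at level $j$} if
$\disc_j(A,A^+)\le\eps$ for every lower expansion $A^+$.
\end{definition}

No restriction is placed on the number of added relations or on their bounds.
Regularity passes to lower expansions.

\begin{lemma}\label{lem:stable}
If $A$ is $\eps$-regular at level $j$, then each of its lower expansions is
$2\eps$-regular at level $j$.
\end{lemma}

\begin{proof}
For successive lower expansions $A^+$ and $A^{++}$, the two properties of $P$
give $\disc_j(A^+,A^{++})\le\disc_j(A,A^{++})+\disc_j(A,A^+)$.
\end{proof}

We need a form of the regularity lemma that refers only to numerical data. A
\emph{datum} $z$ consists of a quotient and a bound $D_i$ for each relation. A
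bounded sequence \emph{realizes} $z$ if it has this limiting quotient and its
$i$th relation is $(D_i+o(1))$-bounded. Forgetting relations acts on data: we
sum the corresponding coordinates of the quotient and drop the corresponding
bounds. We say that $z^+$ \emph{extends} $z$ if $z$ is obtained from $z^+$ in this
way. When the forgotten relations are lower, the discrepancy is a function
$\disc_j(z,z^+)$ of the data alone.

\begin{lemma}[Regularity lemma]\label{lem:reg}
Let $z_0,z_1,\dots$ be realizable data, each extending its predecessor by lower
relations. Then $\disc_j(z_i,z_{i+1})\to0$ as $i\to\infty$. In particular,
every bounded sequence has a lower expansion that is $\eps$-regular at level
$j$.
\end{lemma}

\begin{proof}
Let $a_i$ be the vector of active masses of $z_i$. The quantity
$\sum_\tau a_i(\tau)|I(\tau)|$ is nondecreasing in $i$ and at most $j\|a_0\|_1$.
Given $\eta>0$, choose $i_0$ after which it increases by at most $\eta$.

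For $i\ge i_0$, consider an active type of $z_i$ whose reduct to $z_{i_0}$ is
$\tau$. Delete those of its added tuples that are not contained in $I(\tau)$,
and let $\widetilde a_i$ be the pushforward of $a_i$ under this operation. A
type is altered only if it covers more points than $\tau$, so
$\|a_i-\widetilde a_i\|_1\le2\eta$.

The vector $\widetilde a_i$ is supported on pairs $(\tau,\sigma)$, where $\tau$ is
an active type of $z_{i_0}$ and $\sigma$ is a lower type of $z_i$ on $I(\tau)$
that expands $\tau^\circ$. Write
\[
\widetilde a_i(\tau,\sigma)=\nu(\sigma)\,g_{i,\tau}(\sigma).
\]
For each $\tau$, the functions $g_{i,\tau}$ form a martingale with respect to
the consistent finite measures $\nu$. They are bounded by $1+j!\sum_RD_R$, since
all the $z_i$ have the same bounds for their upper relations. Hence their
increments tend to $0$ in $L^2(\nu)$, and so in $L^1(\nu)$. This says exactly
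that $\|\widetilde a_{i+1}-P\widetilde a_i\|_1\to0$. Since $P$ is a contraction,
$\limsup_i\disc_j(z_i,z_{i+1})\le4\eta$.

If a bounded sequence had no $\eps$-regular lower expansion, we could expand it
repeatedly with discrepancy greater than $\eps$ at each step.
\end{proof}

\section{Counting lemma}\label{sec:counting}

We now show that in a sample from a regular structure, the upper tuples are
generated from the lower ones by independent choices. Let $A$ be bounded, with
rates $r_\tau$ at level $j$. Define a Markov kernel $K_T$ that adds upper tuples
to a finite structure in the lower signature, by the following independent
steps.
\begin{enumerate}
\item For each $j$-set whose lower type $\sigma$ is covered, give the set the
active type $\tau$ with probability $r_\tau$, for each active $\tau$ with
$\partial\tau=\sigma$. With the remaining probability, add nothing.
\item For each active $\tau$ with $I=I(\tau)\ne[j]$, and each tuple $u$ indexed by
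$I$ of lower type $\tau^\circ$, add a Poisson number of copies of $\tau$, with mean
$T^{j-|I|}r_\tau/j!$. Each copy consists of $u$ and $j-|I|$ new vertices.
\end{enumerate}
The rates are invariant under permutations of $[j]$, so the first step does not
depend on how the set is enumerated. Note that $K_T$ depends only on the
quotient of $A$.

\begin{lemma}[Counting lemma]\label{lem:counting}
Let $A$ be bounded and $\eps$-regular at level $j$, with no relations of arity
greater than $j$. Let $B$ consist of its lower relations. Then
\[
\dtv\bigl(\cL_T(A),K_T\cL_T(B)\bigr)\le T^j\eps .
\]
\end{lemma}

\begin{proof}
Take $M$ large, put $s=T/M<1$, and let $X$ be the image of $A_n$ under
independent random sets $\omega_1,\dots,\omega_M$ of time $s$. Constants in
$O(\cdot)$ may depend on $A$ and $T$, but not on $M$, and we suppress terms that
vanish as $n\to\infty$. Except with probability $O(s)$, the vertices of the
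sample on the union have distinct labels, and then $X$ is a copy of this sample.

For a $j$-set $J\subseteq[M]$, let $\tau_J$ be its type in $X$, and let
$\mathcal G_J$ be generated by all of $X$ except the upper tuples on $J$. We claim
that
\begin{equation}\label{eq:claim}
\sum_{\tau\text{ active}}\EE\Bigl|\PP[\tau_J=\tau\mid\mathcal G_J]
-s^{j-|I(\tau)|}r_\tau 1_{\partial\tau_J=\partial\tau}\Bigr|
\le s^j(\eps+O(s)).
\end{equation}

Let us first deduce the lemma. Consider the model that keeps the lower part of
$X$ and chooses the types $\tau_J$ independently, with the probabilities
$s^{j-|I(\tau)|}r_\tau1_{\partial\tau_J=\partial\tau}$. Expose the lower part
first, and then the sets $J$ one at a time. The information available before $J$
is exposed is contained in $\mathcal G_J$. Thus \eqref{eq:claim} shows that $X$ is
within $\binom Mj s^j(\eps+O(s))\le T^j(\eps+O(s))$ of the model in total
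variation.

As $M\to\infty$, this model converges to $K_T\cL_T(B)$. Indeed, the choices on
covered $j$-sets are those of step (1). A set $U$ of $i<j$ vertices with covered
type is the covered part of $(1+o(1))M^{j-i}/(j-i)!$ sets $J$, and it is the
range of $j!/(j-i)!$ tuples $u$ in step (2). The Poisson limit theorem therefore
gives the means in step (2). With probability tending to $1$, the additional
labels that occur are distinct from each other and from those of the lower
sample.

It remains to prove \eqref{eq:claim}. We may take $J=[j]$. Let $\phi_\tau$ be
functions with values in $[-1,1]$ that depend on the image but ignore its upper
tuples on $J$. For a tuple $u$ indexed by $I\subseteq J$, let $X^u$ be the image
obtained by replacing $\omega_i$ with $\{u_i\}$ for $i\in I$, and with the empty
set for $i\in J\setminus I$. It depends only on $u$ and on
$\omega'=(\omega_{j+1},\dots,\omega_M)$. With $I=I(\tau)$, we have
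\begin{align}
\EE[\phi_\tau(X)1_{\tau_J=\tau}]
&=s^j\int_{x\text{ of type }\tau}\EE\phi_\tau(X^x)\,d\mu(x)+O(s^{j+1}),
\label{eq:mecke1}\\
\EE[\phi_\tau(X)1_{\partial\tau_J=\partial\tau}]
&=s^{|I|}\int_{u\text{ of lower type }\tau^\circ}\EE\phi_\tau(X^u)\,d\mu(u)
+O(s^{|I|+1}).
\label{eq:mecke2}
\end{align}
To see this, let $W$ be the number of vertices of the sample that have a label
in $J$. By Lemma~\ref{lem:moments}, $\EE[W^p1_{W>b}]=O(s^{b+1})$ for fixed $p$
and $b$. On the event $W\le|I|$, we have $\partial\tau_J=\partial\tau$ if and only
if $\prod_{i\in I}\omega_i$ contains a tuple $u$ of lower type $\tau^\circ$. This
tuple is then unique, and $X=X^u$. The number of such tuples is always at most
$W^{|I|}$. Hence the left side of \eqref{eq:mecke2} is, up to $O(s^{|I|+1})$, the
expectation of the sum of $\phi_\tau(X^u)$ over these tuples. By independence,
this expectation is the main term on the right. The proof of \eqref{eq:mecke1} is
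the same, with $j$ in place of $|I|$.

Now fix $\omega'$, and let $A_n^+$ be obtained by adding to $A_n$ its links in
$\omega'$. Apart from its upper tuples on $J$, the image $X^x$ is determined by
the lower type of $x$ in $A_n^+$. Thus $\phi_\tau(X^x)=\psi(\tau^+)$ for some
function $\psi$, bounded by $1$, of the type $\tau^+$ of $x$ in $A_n^+$. If
$I(\tau^+)=I(\tau)$ and $u$ has lower type $(\tau^+)^\circ$, then likewise
$\phi_\tau(X^u)=\psi(\tau^+)$. Subtract $s^{j-|I|}r_\tau$ times
\eqref{eq:mecke2} from \eqref{eq:mecke1} and sum over $\tau$. The main term is
\begin{equation}\label{eq:mainterm}
s^j\,\EE_{\omega'}\sum_{\tau^+}\psi(\tau^+)
\Bigl(q_{\tau^+}(A_n^+)-r_\tau\,\nu_n((\tau^+)^\circ)\,
1_{I(\tau^+)=I(\tau)}\Bigr),
\end{equation}
where $\nu_n$ denotes the masses of lower types in $A_n^+$.

The links need not be bounded, but each of their degrees has expectation at
most the bound $D$ for $A$. Delete from each link all tuples that extend a tuple
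of degree greater than $D'$. The resulting relations are $D'$-bounded. By
Markov's inequality, the deletion changes the type of any given tuple of length
at most $j$ with probability at most $C_M/D'$, where $C_M$ does not depend on $n$
or $D'$. The integrals in \eqref{eq:mecke1} and \eqref{eq:mecke2} are over sets of
bounded mass, so \eqref{eq:mainterm} changes by at most $C_M'/D'$.

For the truncated links, the sum in \eqref{eq:mainterm} is at most $\eps+o(1)$,
uniformly in $\omega'$ and $\psi$. Otherwise, choosing the worst $\omega'$ for each
$n$ would give a lower expansion with discrepancy greater than $\eps$. Letting
$D'\to\infty$ and optimizing over the $\phi_\tau$ proves \eqref{eq:claim}.
\end{proof}

\section{Transfer of latent structure}\label{sec:transfer}

In this section we prove the following form of Theorem~\ref{thm:transfer}.

\begin{theorem}\label{thm:transfer-ultra}
If $A\equiv A'$ and $C$ is a tight expansion of $A$, then $A'$ has an expansion
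$C'\equiv C$.
\end{theorem}

We use induction on the largest arity $j$ in $C$; there is nothing to prove if
$C$ has no relations. Assume that the theorem holds for arities less than $j$. We
first treat the case in which no upper relation is added. The point is that the
links in a few random sets capture everything that lower relations can know
about the upper ones, and these links are available in both $A$ and $A'$.

\begin{lemma}\label{lem:lower}
Theorem~\ref{thm:transfer-ultra} holds if all the added relations have arity less
than $j$.
\end{lemma}

\begin{proof}
We may assume that $j\ge2$. Fix $T$ and $\eps$. Choose $M$ so large that
independent uniform labels in $[M]$ are distinct with probability at least
$1-\eps$ on any random collection of vertices that is the union of two sets, each
with the size distribution of a sample from $\cL_T(C)$. All random sets in this
proof are independent and have time $s=T/M$.

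\emph{Regularizing the image.} Let $h(\omega_1,\dots,\omega_j)$ be the upper part
of the image of $A_n$ on $[j]$. It takes finitely many values $\gamma$; set
$f_\gamma=1_{h=\gamma}$. Let $\Lambda$ consist of the links of $A_n$ in random
sets $y_1,\dots,y_N$, which we call anchors. For fixed anchors, let
$p_\gamma^N(\omega_1,\dots,\omega_j)$ be the conditional expectation of $f_\gamma$
given the image of $\Lambda$ on $[j]$. The energies
\[
e_N=\lim_n\EE_y\sum_\gamma\|p^N_\gamma\|_2^2
\]
are nondecreasing in $N$ and lie in $[0,1]$.

Recall the box norm of a function $U$ of $j$ independent variables,
\[
\|U\|_\square^{2^j}=\EE\prod_{e\in\{0,1\}^j}U(\omega_1^{e_1},\dots,\omega_j^{e_j}).
\]
Repeated use of the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:box}
\Bigl|\EE\,U\prod_{i=1}^jF_i\Bigr|\le\|U\|_\square
\end{equation}
whenever $|F_i|\le1$ and $F_i$ does not depend on the $i$th variable; see
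\cite{Gowers}. Take $U_\gamma=f_\gamma-p_\gamma^N$, and regard
$\omega_1^1,\dots,\omega_j^1$ as $j$ additional anchors. The product of the factors
with $e\ne0$ is bounded by $1$. Given all $N+j$ anchors, it is determined by the
image of their links under $\omega_1^0,\dots,\omega_j^0$. We may therefore replace
$f_\gamma$ by $p_\gamma^{N+j}$ in the factor with $e=0$, which gives
\[
\lim_n\EE_y\|U_\gamma\|_\square^{2^j}\le(e_{N+j}-e_N)^{1/2}.
\]
Given $\eta>0$, we can thus fix $N$ with
$\lim_n\EE_y\sum_\gamma\|U_\gamma\|_\square<\eta$.

\emph{Matching the anchors.} Let $\Theta_n$ record, conditionally on the anchors,
the laws of the samples of $(A_n,\Lambda)$ at all integer times and the law of its
image on $[2j]$. This is a random point of a compact metrizable space. Define
$\Theta_n'$ in the same way from $A_n'$.

A joint moment of the coordinates of $\Theta_n$ is the probability of an event
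about the labeled sample of $A_n$ on the union of the anchors and finitely many
other random sets. Since $A\equiv A'$, the points $\Theta_n$ and $\Theta'_n$ have
the same limiting distribution. The samples of $(A_n,\Lambda)$ are tight when
averaged over the anchors, so almost surely each sample law in the limit has total
mass $1$. Moreover, $\sum_\gamma\|U_\gamma\|_\square$ is a continuous function of
the exchangeable law of the image on $[2j]$.

We can therefore choose a point $\theta$ in the support of the limiting
distribution at which all sample laws have mass $1$ and
$\sum_\gamma\|U_\gamma\|_\square<\eta$. Every neighborhood of $\theta$ has positive
limiting probability, so there are deterministic choices of anchors for which
$\Theta_n\to\theta$ and $\Theta'_n\to\theta$. With these choices,
\[
(A,\Lambda)\equiv(A',\Lambda'),
\]
and the box norm estimate holds on both sides. The functions $p_\gamma^N$, viewed as
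functions of the image of the links, have the same limits on both sides at every
image of positive limiting probability.

\emph{Applying the induction hypothesis.} Write a subscript $<j$ for the reduct to
the lower relations. We have $(A_{<j},\Lambda)\equiv(A'_{<j},\Lambda')$, and
$(C_{<j},\Lambda)$ is a tight expansion of the former. By induction, we can add
lower relations to $A'$ to obtain $C'$ with
\begin{equation}\label{eq:lowerequiv}
(C_{<j},\Lambda)\equiv(C'_{<j},\Lambda').
\end{equation}

The probability that the image of $C_n$ on $[M]$ equals a given structure has the
form
\[
\EE\Bigl[\Phi\prod_{J\subseteq[M],\,|J|=j}f_{\gamma_J}((\omega_i)_{i\in J})\Bigr],
\]
where $\Phi$ is a product of indicators that each depend on fewer than $j$ of the
sets. Replace the factors $f_{\gamma_J}$ by $p^N_{\gamma_J}$, one at a time. Every
other factor omits at least one of the variables in $J$. After fixing the variables
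outside $J$, we see from \eqref{eq:box} that each replacement costs at most $\eta$.
The same calculation applies to $C'_n$, and by \eqref{eq:lowerequiv} the two
resulting expressions have the same limit.

The number of possible images of $C$ on $[M]$ does not depend on $N$ or $\eta$. For
small $\eta$, the images of $C$ and $C'$ are therefore within $\eps$ in total
variation. The vertices of $C'[T]$ are those of $A'[T]$ together with those of
$C'_{<j}[T]$, so our choice of $M$ ensures that each image is a copy of the sample
with probability at least $1-\eps$. Hence $\dtv(\cL_T(C),\cL_T(C'))\le3\eps$, and
Lemma~\ref{lem:diagonal} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer-ultra}]
Call the upper relations of $C$ that do not belong to $A$ \emph{new}. Fix $T$ and
$\eps$. By Lemma~\ref{lem:truncation}, there is a bounded $C^-\subseteq C$ whose
sample at time $T$ differs from that of $C$ with limiting probability at most
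$\eps$. By Lemma~\ref{lem:reg}, there are bounded lower relations $G$ such that
$(C^-,G)$ is $\eps T^{-j}$-regular at level $j$. Let $q$, $r$, and $K_T$ be its
quotient, rates, and kernel. By Lemma~\ref{lem:counting}, the law
\[
\mathcal M=K_T\cL_T(C^-_{<j},G)
\]
is within $2\eps$ of $\cL_T(C,G)$.

Let $E$ be obtained from $(C,G)$ by forgetting the new relations. It expands $A$ by
lower relations only. By Lemma~\ref{lem:lower}, $A'$ has an expansion $E'\equiv E$.

Define a kernel $N_T$ that adds the new relations to a finite structure in the
signature of $E$, by the following independent steps.
\begin{enumerate}
\item For each $j$-set whose type $\theta$ is covered, choose a type $\tau$ with
reduct $\theta$, with probability $q_\tau/q_\theta$. Here $q_\theta$ is the sum of
these $q_\tau$, and nothing is added if $q_\theta=0$.
\item For each active $\tau$ whose reduct is not covered, perform step (2) in the
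definition of $K_T$.
\end{enumerate}
By independence and the marking theorem for Poisson variables, $N_T$ gives the
conditional law of a structure drawn from $\mathcal M$, given its reduct to the
signature of $E$. The law of this reduct is within $2\eps$ of $\cL_T(E)$. It
follows that
\[
\dtv\bigl(N_T\cL_T(E),\cL_T(C,G)\bigr)\le4\eps .
\]

Now apply $N_{1/\rho_n'}$ to $E_n'$, where $\rho'_n$ is its weight, using previously
unused vertices of $V$ in step (2). This gives a random expansion of $E'_n$. By
Poisson thinning, its sample at any time $t$ is obtained by applying $N_t$ to
$E_n'[t]$, and the additions on disjoint random sets are independent. By
Lemma~\ref{lem:concentration}, we can choose outcomes whose samples at time $T$
converge to $N_T\cL_T(E')=N_T\cL_T(E)$. Forgetting $G$, we obtain expansions of
$A_n'$ whose limiting sample law at time $T$ is within $4\eps$ of $\cL_T(C)$. The
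theorem follows from Lemma~\ref{lem:diagonal}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

For a sequence $H$ of hypergraphs, let $\cQ_\ell(H)$ be the set of limits of bounded
sequences $z_n\in\cQ_\ell(H_n,\rho_n)$. Then
\[
\lim\dist(z,\cQ_\ell(H_n,\rho_n))=\dist(z,\cQ_\ell(H)),
\]
and $\cQ_\ell(H)$ is closed. Its points are the data realized by bounded markings of
$H$ in the $\ell$th signature. Any marking can be brought into one of these
signatures by adding empty relations. Thus the quotient distance between $H_n$ and
$H_n'$ tends to $0$ if and only if markings of $H$ and of $H'$ realize the same data.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A real sequence tends to $0$ if and only if it does so along every nonprincipal
ultrafilter, so we may keep our convention about limits.

$(1)\Rightarrow(2)$: We have $H\equiv H'$. Let $A$ be a bounded marking of $H$ that
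realizes a datum $z$. By Theorem~\ref{thm:transfer-ultra}, there is a sequence $A'$
with $(H',A')\equiv(H,A)$. In the limiting samples, the relation $R_0'$ is contained
in $H'$. We may therefore replace $R_0'$ by $R_0'\cap H'$ without changing these
samples. By Lemma~\ref{lem:trimming}, we may also assume that $A'$ obeys the bounds
in $z$ up to $o(1)$. By Lemma~\ref{lem:moments}, it has the same limiting quotient as
$A$, so it realizes $z$. The reverse inclusion follows by symmetry.

$(2)\Rightarrow(1)$: Let $\mathcal Z$ be the common family of data realized by markings
of $H$ and of $H'$. Fix $T$ and $\eps$, and put $T_1=T+1$. Since $H$ is tight, we can
choose $D\ge2$ such that $H_n[T_1]$ has at least $D/4$ tuples with limiting
probability at most $\eps$.

Among the data in $\mathcal Z$ that involve only $R_0$ and have bound $D$, let $m^*$ be
the supremum of the mass of $R_0$. Start from such a datum whose mass is at least
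$m^*-\eps T_1^{-k}$, and set $\eps'=\eps/(4kT_1^k)$.

For $j=k,k-1,\dots,1$ in turn, extend the current datum within $\mathcal Z$ by
relations of arity less than $j$, so that every further such extension within
$\mathcal Z$ has discrepancy at most $\eps'$ at level $j$. This is possible, since
otherwise there would be an infinite chain contradicting Lemma~\ref{lem:reg}. Every
marking of $H$ or $H'$ that realizes the datum obtained at this stage is
$\eps'$-regular at level $j$, because the data of its lower expansions lie in
$\mathcal Z$.

Let $z$ be the final datum, and let $A$ and $A'$ be markings of $H$ and $H'$ that
realize it. By Lemma~\ref{lem:stable}, both are $2\eps'$-regular at every level. They
have the same quotient, and hence the same kernels. Apply Lemma~\ref{lem:counting} to
their reducts of arity at most $j$, for $j=1,\dots,k$. Since a Markov kernel does not
increase total variation distance, we obtain
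\begin{equation}\label{eq:close}
\dtv(\cL_{T_1}(A),\cL_{T_1}(A'))\le\sum_{j=1}^k4\eps'T_1^j\le\eps .
\end{equation}

It remains to compare $R_0$ with $H$ and $R_0'$ with $H'$. Choose $D_n\ge D$ with
$D_n\to D$ such that both relations are $D_n$-bounded. Enlarge them to maximal
$D_n$-bounded subsets $\overline R$ of $H_n$ and $\overline R'$ of $H'_n$. The limiting
masses of these subsets are at most $m^*$. Each enlargement therefore changes the
sample at time $T_1$ with limiting probability at most $\eps$.

By the choice of $D$ and by \eqref{eq:close}, the samples $\overline R[T_1]$ and
$\overline R'[T_1]$ have at least $D/4$ tuples with limiting probabilities at most
$\eps$ and $3\eps$, respectively. By Lemma~\ref{lem:truncation}, $H_n[T]$ differs from
$\overline R[T]$ with limiting probability at most $c\eps$, and $H'_n[T]$ differs from
$\overline R'[T]$ with limiting probability at most $3c\eps$. Altogether,
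\[
\lim\dtv(H_n[T],H_n'[T])\le(4c+3)\eps ,
\]
which proves (1). The last assertion of the theorem follows by applying the
equivalence to pairs of subsequences.
\end{proof}

\begin{remark}\label{rem:reconstruct}
The proof describes how to recover the samples from the profile. For $D$ large, choose
the datum $z$ as above, using only the profile. Starting from the empty structure,
apply the kernels of $z$ at levels $1,\dots,k$, and keep only the relation $R_0$. This
random hypergraph is specified by finitely many numbers, and its law is within
$O_k(\eps)$ of the limiting sample law. Two sequences with the same limiting samples
are thus approximated by a common finite model, which is read off from regular markings
of both. This is an approximate counterpart of the common pullback in \cite{BCCL}.
\end{remark}

We now return to ordinary limits. Lemma~\ref{lem:concentration} and the proof of
Lemma~\ref{lem:diagonal} apply to them without change.

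\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
For fixed $m$, consider the infimum, over all expansions of $A_n'$, of the distance
between the sample at time $m$ and the limiting law of $C_n[m]$. By
Theorem~\ref{thm:transfer-ultra}, it tends to $0$ along every nonprincipal ultrafilter,
and hence in the ordinary sense. Now apply Lemma~\ref{lem:diagonal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identify}]
Let $t_n\to\infty$. By Lemma~\ref{lem:concentration}, the conditional law of the sample
of $(\xi_{t_n},1/t_n)$ at time $T$ converges in probability to the law of $\xi_T$. Along
a subsequence, this convergence holds almost surely for all integers $T$, and hence for
all $T$. By Theorem~\ref{thm:main} and the compactness of the space of profiles, all
deterministic sequences with these limiting sample laws have one and the same limiting
profile $\cQ(\xi)$. This proves convergence in probability.

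To prove (2), choose outcomes $H_n$ of $\xi$ and $H'_n$ of $\xi^n$ at sufficiently large
times, with the reciprocals of those times as weights. We can arrange that their profiles
are within $1/n$ of $\cQ(\xi)$ and $\cQ(\xi^n)$, respectively, and that their sample laws
at time $n$ are within $1/n$ of the laws of the respective processes at time $n$. The
sequence $H_n$ is tight, so (2) follows from Theorem~\ref{thm:main}. Assertion (1) is the
case of a constant sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Suppose that the conclusion fails for $(H_n,\rho_n)$ and times $T_n\to\infty$ with
$T_n\le1/\rho_n$. The sequence $H_n$ is tight, so after passing to a subsequence we may
assume that it is sampling convergent. Two disjoint samples from $(H_n[T_n],1/T_n)$ have
the same joint law as two disjoint samples from $(H_n,\rho_n)$. By
Lemma~\ref{lem:concentration}, the conditional sample laws of $(H_n[T_n],1/T_n)$
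therefore converge in probability to the limiting laws of $H_n$. They converge almost
surely along a further subsequence. Along that subsequence, Theorem~\ref{thm:main} shows
that the quotient distance tends to $0$ almost surely, which is a contradiction.
\end{proof}

\end{document}
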